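\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Cs}{C$^*$-algebra}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\cel}{\operatorname{cel}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}

\begin{document}

\title{Weak pure infiniteness, $K_1$-injectivity and comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirchberg and R{\o}rdam asked whether every weakly purely infinite
\Cs{} is purely infinite. This is now known for exact \Cs s. We prove,
without exactness or any restriction on the ideal structure, that a
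weakly purely infinite \Cs{} is purely infinite if and only if the
unital properly infinite quotients of its hereditary subalgebras are
$K_1$-injective, and if and only if they have finite exponential
length.

We also answer the question positively for all \Cs s whose Cuntz
semigroup has $1$-comparison. We do not settle it in full generality,
but it follows that it is equivalent to the $K_1$-injectivity problem
of Blanchard, Rohde and R{\o}rdam for weakly purely infinite algebras.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Pure infiniteness was extended from simple to arbitrary \Cs s by
Kirchberg and R{\o}rdam in \cite{KR1}. A \Cs{} is purely infinite
precisely when each of its positive elements is properly infinite. In
\cite{KR2} the same authors introduced a strong and a weak version of
this notion. The weak one asks only that there be a number $n$ such
that the $n$-fold direct sum of every positive element is properly
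infinite. They asked whether the three notions agree, see
\cite[Question~9.5]{KR2} and \cite[Problem~LXXII]{STW}.

The answer is yes for algebras that are simple, of real rank zero, or
approximately divisible, \cite{KR2}, and for algebras with the ideal
property, \cite{PR}. Weak pure infiniteness also implies pure
infiniteness when the primitive ideal space is Hausdorff and finite
dimensional, \cite{BK}, and in topological dimension zero, \cite{ER},
\cite{NTV}. The strongest results to date are in the recent preprint
\cite{OA}: every purely infinite \Cs{} is strongly purely infinite,
and every \emph{exact} weakly purely infinite \Cs{} is purely
infinite. The passage from weak to ordinary pure infiniteness for
non-exact algebras is left open there.

A second question about infinite \Cs s was asked by Blanchard, Rohde
and R{\o}rdam in \cite[Question~2.9]{BRR}: is every unital properly
infinite \Cs{} $K_1$-injective? They showed that $K_1$-injectivity
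allows one to glue properly infinite algebras over a compact Hausdorff
space. Ravnanger, R{\o}rdam and Toyota have just given a negative
answer in \cite{RRT}.

We show that the first question is equivalent to the restriction of
the second to weakly purely infinite algebras, and that the
equivalence holds one algebra at a time. More precisely, a weakly
purely infinite \Cs{} $A$ is purely infinite if and only if every
unital properly infinite quotient of a hereditary subalgebra of $A$ is
$K_1$-injective. One can replace $K_1$-injectivity by finite
exponential length. If $A$ is unital, then finiteness of the
exponential length of $A$ alone implies that all full positive
elements of $A$ are properly infinite.

We further prove that a \Cs{} is purely infinite as soon as
$c\precsim b_1\oplus b_2$ for every positive matrix $c$ whose entries
lie both in the ideal generated by $b_1$ and in the ideal generated by
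$b_2$. Thus the question of Kirchberg and R{\o}rdam has a positive
answer for all \Cs s with $1$-comparison, exact or not. The general
non-exact case remains open, and Remark~\ref{rem:limit} says where our
argument stops.

As in \cite{OA}, the strategy is to perturb elements so that they
vanish in no quotient, and then to produce square-zero elements. In
\cite{OA} the perturbations are obtained from exactness. Ours come
from three constructions, each of which assigns to a tuple of elements
a bounded tuple that differs from it in every quotient. For example,
if the exponential length is finite, then $-u$ is a product of a fixed
number of exponentials whenever $u$ is, and $u$ and $-u$ agree in no
quotient.

The paper is organized as follows. Section~1 fixes notation. In
Section~2 we show that a weakly purely infinite algebra is purely
infinite if its positive elements can be split into two orthogonal
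pieces over compact sets of primitive ideals. In Section~3 we obtain
such splittings from the density of full tuples. Section~4 contains
the results on $K_1$-injectivity and exponential length, and Section~5
those on comparison.

\section{Preliminaries}

Ideals are closed and two-sided. For a positive element $b$ of a \Cs{}
$A$ we write $I(b)$ for the ideal and $\Her(b)$ for the hereditary
subalgebra that it generates, and $b\otimes 1_n$ for its $n$-fold
direct sum. Cuntz subequivalence is denoted by $\precsim$, and $b$ is
\emph{properly infinite} if $b\oplus b\precsim b$. We allow $b=0$.

Two standard facts will be used repeatedly. If $b$ is properly
infinite, then $c\precsim b$ for every positive matrix $c$ over
$I(b)$, see \cite[Proposition~3.5]{KR1}. If $c\precsim b$ and
$\varepsilon>0$, then there is a rectangular matrix $z$ with
$z^*z=(c-\varepsilon)_+$ and $zz^*\in\Her(b)$, see
\cite[Proposition~2.4]{Ro1}.

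By \cite[Theorem~4.16]{KR1}, $A$ is \emph{purely infinite} if and only
if all its positive elements are properly infinite. We say that $A$ is
\emph{pi-$n$} if $b\otimes 1_n$ is properly infinite for all
$b\in A_+$, and \emph{weakly purely infinite} if it is pi-$n$ for some
$n$.

By a \emph{subquotient} of $A$ we mean a non-zero quotient of a
hereditary subalgebra of $A$. Cuntz subequivalence is preserved by
quotient maps, and between elements of a hereditary subalgebra it can
be tested in that subalgebra. Hence subquotients of a pi-$n$ algebra
are pi-$n$.

For $b\in A$, the function $P\mapsto\|b+P\|$ is lower semicontinuous
on $\Prim(A)$, and the sets $\{P:\|b+P\|\geq\varepsilon\}$ are compact
for $\varepsilon>0$. Compact sets need be neither closed nor
Hausdorff. If $B\subseteq A$ is hereditary, we identify $\Prim(B)$
with the open set of those $P\in\Prim(A)$ that do not contain $B$.
See \cite{Pe} for these facts.

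Let $\Omega\subseteq\Prim(A)$ be compact. We say that $b$ is
\emph{non-zero on} $\Omega$ if $b\notin P$ for all $P\in\Omega$. The
norms $\|b+P\|$ are then bounded away from zero on $\Omega$. If a
subalgebra is contained in no $P\in\Omega$, then a finite sum of its
positive elements is non-zero on $\Omega$. Since primitive ideals are
prime, we have
\begin{equation}\label{eq:prime}
b,c\in A_+\setminus P\quad\Longrightarrow\quad
\Her(b)\cap I(c)\not\subseteq P .
\end{equation}

For a self-adjoint $h\in A$ and $P\in\Prim(A)$, let $\omega(h,P)$ be
the diameter of the spectrum of the operator $\pi(h)$, where $\pi$ is
an irreducible representation of $A$ with kernel $P$. Extending $\pi$
to the unitization, we have
\[
\omega(h,P)=\big\|\pi(\|h\|+h)\big\|+\big\|\pi(\|h\|-h)\big\|-2\|h\| .
\]
So $\omega(h,P)$ does not depend on the choice of $\pi$, and it is
lower semicontinuous in $P$. It vanishes exactly when $\pi(h)$ is a
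scalar, and $|\omega(h+k,P)-\omega(h,P)|\leq 2\|k\|$.

\section{Splitting of positive elements}

In this section we reduce pure infiniteness to the existence of
self-adjoint elements that are not scalar in any representation from a
given compact set. The definition below is a local form of the
$2$-splitting properties in \cite{KR3} and \cite{TV}.

\begin{defi}
A compact set $\Omega\subseteq\Prim(A)$ \emph{splits} if, whenever
$b\in A_+$ is non-zero on $\Omega$, the algebra $\Her(b)$ contains two
orthogonal positive elements that are non-zero on $\Omega$.
\end{defi}

If $\Prim(A)$ is not Hausdorff, the top of the spectrum of a
self-adjoint element need not define a central element. Our first
lemma provides a substitute.

\begin{lem}\label{lem:top}
Let $D$ be a unital \Cs, let $h\in D$ be self-adjoint, and let
$\delta>0$. There is an increasing net $(g_\lambda)$ in $D$ with
$-\|h\|-\delta\leq g_\lambda\leq\|h\|$ such that:
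\begin{enumerate}
\item $\|g_\lambda d-dg_\lambda\|\to 0$ for all $d\in D$;
\item $(h-g_\lambda)_+$ is full for all $\lambda$;
\item for every irreducible representation $\pi$, the net
$\pi(g_\lambda)$ converges strongly to a scalar that is at least
$\max\spec(\pi(h))-\delta$;
\item $h-g_\lambda\leq 2\delta$ for all sufficiently large $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $t_j=-\|h\|-\delta+j\delta$, and choose $L$ with $t_L\geq\|h\|$.
For $1\leq j\leq L$, let $(e_{j,\lambda})$ be an increasing
quasi-central approximate unit for $J_j=I((h-t_j)_+)$, see
\cite[Theorem~3.12.14]{Pe}. We may use the same index set for all $j$.
Put
\[
g_\lambda=t_0+\delta\sum_{j=1}^L e_{j,\lambda}.
\]
Then (i) holds.

Let $\pi$ be irreducible, put $M=\max\spec(\pi(h))$, and let $N$ be
the largest index with $t_N<M$. Then $t_N\geq M-\delta$. The
representation $\pi$ is non-degenerate on $J_j$ for $j\leq N$ and zero
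on $J_j$ for $j>N$. Hence $\pi(g_\lambda)$ increases strongly to
$t_N$. This gives (iii) and the bounds on $g_\lambda$. It also gives
$\pi(h-g_\lambda)\geq\pi(h)-t_N$, so that
$\pi((h-g_\lambda)_+)\neq0$. Thus (ii) holds.

In $D^{**}$, the net $(e_{j,\lambda})$ increases to a projection that
dominates the spectral projection of $h$ for $(t_j,\infty)$. Therefore
$\sup_\lambda g_\lambda\geq h-\delta$. The sets
$\{\varphi:\varphi(h-g_\lambda)<2\delta\}$ thus form an increasing
open cover of the state space of $D$, and (iv) follows by compactness.
\end{proof}

\begin{lem}\label{lem:split}
Let $B$ be a \Cs, let $\Omega\subseteq\Prim(B)$ be compact, and let
$h\in B$ be self-adjoint with $\omega(h,P)>0$ for all $P\in\Omega$.
Then $B$ contains two orthogonal positive elements that are non-zero
on $\Omega$.
\end{lem}

\begin{proof}
Choose $\delta>0$ with $\omega(h,P)>\delta$ on $\Omega$. Apply
Lemma~\ref{lem:top} in the unitization of $B$, whose primitive ideal
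space contains $\Prim(B)$ as an open subset. Let $U_\lambda$ be the
set of primitive ideals modulo which $h-g_\lambda$ is not positive.
These sets are open and increase with $\lambda$, and they cover
$\Omega$ by Lemma~\ref{lem:top}\,(iii). So one of them contains
$\Omega$.

Put $k=h-g_\lambda$ for such a $\lambda$. Then $k_-$ is non-zero on
$\Omega$, and so is $k_+$ by Lemma~\ref{lem:top}\,(ii). The
subalgebras $\overline{k_+Bk_+}$ and $\overline{k_-Bk_-}$ of $B$ are
orthogonal, and neither is contained in any $P\in\Omega$. Each
therefore contains a positive element that is non-zero on $\Omega$.
\end{proof}

The next observation is well known.

\begin{lem}\label{lem:glimm}
Let $A$ be pi-$n$, let $b\in A_+$, and let $P\in\Prim(A)$ with
$b\notin P$. Then $\Her(b)$ contains a properly infinite positive
element $q$ with $q\notin P$.
\end{lem}

\begin{proof}
The image of $\Her(b)$ in $A/P$ is non-zero and pi-$n$, so its
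irreducible representations are infinite dimensional. By Glimm's lemma
it admits a non-zero $^*$-homomorphism from $C_0((0,1],M_n)$. This
lifts to $\Her(b)$ by projectivity, see \cite{Lo}. Let $q$ and $q_1$
be the images under the lift of $t\mapsto t1_n$ and
$t\mapsto te_{11}$. Then $q\notin P$, and $q$ is Cuntz equivalent to
$q_1\otimes1_n$.
\end{proof}

We now turn orthogonal pieces into equivalent ones. The last step of
the proof is the argument of \cite[Proposition~4.15]{KR2}.

\begin{prop}\label{prop:halve}
Let $A$ be pi-$n$, and let $\Omega\subseteq\Prim(A)$ be a compact set
that splits. If $a\in A_+$ is non-zero on $\Omega$, then there is
$c\in A_+$, non-zero on $\Omega$, with $c\otimes1_n\precsim a$.
Consequently, if every compact subset of $\Prim(A)$ splits, then $A$
is purely infinite.
\end{prop}

\begin{proof}
For the first assertion it is enough, by iteration, to find $c$ that
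is non-zero on $\Omega$ and satisfies $c\oplus c\precsim a$.

Choose orthogonal $b_1,b_2\in\Her(a)_+$ that are non-zero on $\Omega$.
By Lemma~\ref{lem:glimm} and compactness, there are properly infinite
elements $q_1,\dots,q_N\in\Her(b_1)_+$ whose sum is non-zero on
$\Omega$. Split repeatedly to get pairwise orthogonal elements
$d_1,\dots,d_N\in\Her(b_2)_+$, each non-zero on $\Omega$. By
\eqref{eq:prime} and compactness, there are positive elements
$c_l\in\Her(d_l)\cap I(q_l)$ and $\varepsilon>0$ such that
$\sum_l(c_l-\varepsilon)_+$ is non-zero on $\Omega$.

Since $c_l\precsim q_l$, there is $z_l\in A$ with
$z_l^*z_l=(c_l-\varepsilon)_+$ and $z_lz_l^*\in\Her(b_1)$. Put
$z=\sum_lz_l$. We have $z_lz_k^*=0$ for $l\neq k$, so
$zz^*=\sum_lz_lz_l^*$ belongs to $\Her(b_1)$ and is non-zero on
$\Omega$. The element $c=z^*z$ belongs to $\Her(b_2)$ and is also
non-zero on $\Omega$. Moreover, $c\oplus c$ is Cuntz equivalent to
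$zz^*+z^*z\in\Her(a)$. Hence $c\oplus c\precsim a$.

For the second assertion, let $a\in A_+$ and $\varepsilon>0$, and
apply the first to $\Omega=\{P:\|a+P\|\geq\varepsilon\}$. Then
$(a-\varepsilon)_+\in I(c)$. As $c\otimes 1_n$ is properly infinite,
\[
(a-\varepsilon)_+\oplus(a-\varepsilon)_+\precsim c\otimes1_n\precsim a .
\]
Since $\varepsilon$ was arbitrary, $a$ is properly infinite.
\end{proof}

\section{Full tuples}

We next isolate the perturbation property that will be verified in
Sections~4 and~5, and show that it yields the elements needed in
Lemma~\ref{lem:split}.

\begin{defi}
A tuple of elements of a unital \Cs{} $D$ is \emph{full} if no
irreducible representation of $D$ annihilates all its entries. We say
that $D$ has \emph{dense full tuples} if, for some $L$, the full
$L$-tuples of self-adjoint elements are dense in
$(D_{\mathrm{sa}})^L$.
\end{defi}

\begin{lem}\label{lem:bounded}
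Let $D$ be unital. Suppose that there are $L$ and $R>0$ with the
following property: for every $L$-tuple $(a_j)$ of self-adjoint
elements of norm at most $R$, there is an $L$-tuple $(c_j)$ of
self-adjoint elements of norm at most $R$ such that $(a_j-c_j)$ is
full. Then $D$ has dense full tuples.
\end{lem}

\begin{proof}
Let $(a_j)$ be any self-adjoint $L$-tuple, and let $\eta>0$. Put
$f(t)=\max(-R,\min(t,R))$, and choose $(c_j)$ for the tuple
$(f(a_j/\eta))$. If an irreducible representation $\pi$ satisfied
$\pi(a_j)=\eta\pi(c_j)$ for all $j$, then
$\pi(f(a_j/\eta))=f(\pi(c_j))=\pi(c_j)$ for all $j$, which is
excluded. So $(a_j-\eta c_j)$ is full, and it is within $\eta R$ of
$(a_j)$.
\end{proof}

\begin{lem}\label{lem:perm}
Let $D$ be a unital \Cs.
\begin{enumerate}
\item If $D$ has dense full tuples, then so do its quotients.
\item If $pDp$ has dense full tuples for some full projection
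$p\in D$, then so does $D$.
\item If $D$ is properly infinite and has dense full tuples, then the
elements $h$ with $\omega(h,P)>0$ for all $P\in\Prim(D)$ are dense in
$D_{\mathrm{sa}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Lift a tuple, perturb it, and map it back to the quotient.

(ii). Given $(a_j)$, choose small self-adjoint $c_j\in pDp$ such that
$(pa_jp+c_j)$ is full in $pDp$. The ideal generated by the elements
$a_j+c_j$ then contains $p$.

(iii). Let $L$ be as in the definition, let $s_0,\dots,s_L$ be
isometries with orthogonal ranges, and let $h\in D_{\mathrm{sa}}$.
Choose small self-adjoint elements $c_1,\dots,c_L$ such that the tuple
$(\operatorname{Re}(s_0^*hs_j)+c_j)_{j=1}^L$ is full, and put
\[
h'=h+\sum_{j=1}^L(s_0c_js_j^*+s_jc_js_0^*).
\]
The entries of this full tuple are the elements
$\operatorname{Re}(s_0^*h's_j)$. They would all vanish in a
representation in which $h'$ is a scalar.
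\end{proof}

The unit of a weakly purely infinite algebra is not known to be
properly infinite. Part (iii) above can nevertheless be applied on one
closed set at a time.

\begin{lem}\label{lem:nonscalar}
Let $C$ be a unital pi-$n$ algebra whose properly infinite quotients
all have dense full tuples. Then the elements $h$ with $\omega(h,P)>0$
for all $P\in\Prim(C)$ are dense in $C_{\mathrm{sa}}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:glimm} and compactness, there are properly infinite
elements $q_1,\dots,q_N\in C_+$ with full sum. The sets
\[
F_l=\{P\in\Prim(C):q_k\in P\text{ for all }k>l\},\qquad 0\leq l\leq N,
\]
are closed, $F_0=\emptyset$, and $F_N=\Prim(C)$. It suffices to show
that if $\omega(h,\cdot)>0$ on $F_{l-1}$, then
$\omega(h+k,\cdot)>0$ on $F_l$ for some arbitrarily small
self-adjoint $k$.

Choose $\delta>0$ with $\omega(h,\cdot)>\delta$ on $F_{l-1}$. The set
$Z=\{P\in F_l:\omega(h,P)\leq\delta\}$ is closed and disjoint from
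$F_{l-1}$, and we may assume that it is non-empty. The image of $q_l$
in the quotient $C_Z$ corresponding to $Z$ is full and properly
infinite. Hence $1\oplus1\precsim q_l\precsim 1$ in $C_Z$, and $C_Z$
is properly infinite.

Apply Lemma~\ref{lem:perm}\,(iii) to $C_Z$ and lift. This gives
arbitrarily small self-adjoint $k\in C$ with $\omega(h+k,\cdot)>0$ on
$Z$. If $\|k\|<\delta/2$, the same holds on $F_l\setminus Z$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $A$ be weakly purely infinite.
\begin{enumerate}
\item If every unital properly infinite subquotient of $A$ has dense
full tuples, then $A$ is purely infinite.
\item If $A$ is unital and has dense full tuples, then every full
positive element of $A$ is properly infinite.
\end{enumerate}
\end{prop}

\begin{proof}
(i). By Proposition~\ref{prop:halve} it is enough to show that every
compact set $\Omega\subseteq\Prim(A)$ splits. Let $b\in A_+$ be
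non-zero on $\Omega$, and choose $\varepsilon>0$ with
$\|b+P\|\geq3\varepsilon$ on $\Omega$. Put $B=\Her(b)$, regard
$\Omega$ as a subset of $\Prim(B)$, and compute $\omega$ in $B$.

Let $J$ be the ideal of $B$ generated by $(\varepsilon-b)_+B$, where
$(\varepsilon-b)_+$ is formed in the unitization. An irreducible
representation $\pi$ of $B$ vanishes on $J$ if and only if
$\pi(b)\geq\varepsilon$. Hence $C=B/J$ is zero or unital. By
Lemma~\ref{lem:nonscalar} there is a self-adjoint $k\in B$ with
$\|k\|<\varepsilon$ such that $\omega(b+k,P)>0$ whenever
$P\supseteq J$. For all other $P\in\Omega$ we have
$\omega(b,P)>2\varepsilon$, and so again $\omega(b+k,P)>0$. Now apply
Lemma~\ref{lem:split}.

(ii). Run the same argument with $\Omega=\Prim(A)$, so that $b$ is
full. A properly infinite quotient of $C$ is then of the form $eA'e$,
where $A'$ is a quotient of $A$ and $e\in A'$ is a full properly
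infinite projection. Since $1_{A'}\precsim e$, the algebra $eA'e$ has
a full corner isomorphic to $A'$. So it has dense full tuples by
Lemma~\ref{lem:perm}\,(i) and~(ii), and $\Prim(A)$ splits.

Suppose that $A$ is pi-$n$ and that $a\in A_+$ is full.
Proposition~\ref{prop:halve} gives a full element $c$ with
$c\otimes1_n\precsim a$, and then
$a\oplus a\precsim c\otimes1_n\precsim a$.
\end{proof}

\section{$K_1$-injectivity and exponential length}

We now show that two properties of the unitary group each imply the
density of full tuples. Neither implication requires weak pure
infiniteness.

For a unital \Cs{} $D$, let $U_0(D)$ be the connected component of $1$
in its unitary group. The algebra is \emph{$K_1$-injective} if every
unitary in $D$ with trivial $K_1$-class belongs to $U_0(D)$. The
exponential length of $u\in U_0(D)$ is the infimum of $\sum_j\|h_j\|$
over all factorizations $u=\exp(ih_1)\cdots\exp(ih_r)$ with
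self-adjoint $h_j$. The supremum of these numbers is the
\emph{exponential length} $\cel(D)$, see \cite{Ri}.

We use two facts that go back to Cuntz. Full properly infinite
projections with the same $K_0$-class are equivalent,
\cite[Theorem~1.4]{Cu}. In a unital properly infinite \Cs, every
$K_1$-class is represented by a unitary of the algebra itself,
\cite[Exercise~8.9]{RLL}.

In \cite{RRT}, the failure of $K_1$-injectivity is deduced from a
fixed point theorem on a state space. The next proof uses
$K_1$-injectivity to rule out fixed points in the algebra itself.

\begin{prop}\label{prop:K1}
Let $D$ be a unital properly infinite \Cs{} whose non-zero quotients
are all $K_1$-injective. Then $D$ has dense full tuples.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:bounded}, applied to real and imaginary parts, it
suffices to find for given $a_1,a_2\in D$ two contractions $c_1,c_2$
such that $(a_1-c_1,a_2-c_2)$ is full. Fix isometries $s_1,s_2\in D$
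with orthogonal ranges. Let $I$ be the ideal generated by
\[
a_1^*a_1-1,\qquad a_2^*a_2-1,\qquad a_1^*a_2 .
\]
We claim that there is an isometry $v\in D$ with $v-a_1\in I$.

This is clear if $I=D$. Otherwise, denote images in $\bar D=D/I$ by a
bar. The projections $p=1-\bar s_1\bar s_1^*$ and
$p'=1-\bar a_1\bar a_1^*$ each dominate a projection equivalent to
$1$. So they are full and properly infinite, and both have
$K_0$-class zero. Choose $w$ with $w^*w=p$ and $ww^*=p'$. Then
$u=\bar a_1\bar s_1^*+w$ is a unitary with $u\bar s_1=\bar a_1$.

The corner $p\bar Dp$ is full and properly infinite. After multiplying
$w$ on the right by a unitary in this corner, we may therefore assume
that $[u]=0$ in $K_1(\bar D)$. Then $u\in U_0(\bar D)$, so $u$ lifts
to a unitary $\tilde u\in D$. The isometry $v=\tilde us_1$ proves the
claim.

Put $c_1=vs_1$ and $c_2=vs_2$. Suppose that $\pi(a_j)=\pi(c_j)$ for
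$j=1,2$ and some irreducible representation $\pi$. Since $c_1$ and
$c_2$ are isometries with orthogonal ranges, $\pi$ vanishes on $I$.
Hence
\[
\pi(v)=\pi(a_1)=\pi(v)\pi(s_1).
\]
This gives $\pi(s_1)=1$, and so $\pi(s_2)=\pi(s_1^*s_2)=0$, which is
absurd.
\end{proof}

\begin{prop}\label{prop:cel}
Every unital \Cs{} $D$ of finite exponential length has dense full
tuples.
\end{prop}

\begin{proof}
Choose an integer $L>\cel(D)$. Each element of $U_0(D)$ is joined to
$1$ by a path of unitaries of length less than $L$. Cut the path into
$L$ pieces of length less than $1$. This writes the element as a
product of exactly $L$ unitaries $\exp(ic_j)$, with $c_j$ self-adjoint
and $\|c_j\|\leq 2$. Given self-adjoint $a_1,\dots,a_L$, we can thus
find such $c_j$ with
\[
\exp(ic_1)\cdots\exp(ic_L)=-\exp(ia_1)\cdots\exp(ia_L).
\]
The tuples $(a_j)$ and $(c_j)$ agree in no irreducible representation,
and Lemma~\ref{lem:bounded} applies.
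\end{proof}

For the converse implications we need the first main theorem of
\cite{OA}. It states that if $D$ is purely infinite, $a,b\in D_+$,
$c\in D$ and $\varepsilon>0$, then there are $s,t\in D$ with
\begin{equation}\label{eq:OA}
\|s^*as-a\|<\varepsilon,\qquad\|t^*bt-b\|<\varepsilon,\qquad
\|s^*ct\|<\varepsilon .
\end{equation}
In particular, $D$ is strongly purely infinite. Given this, the next
proposition follows by familiar methods, cf.\ \cite{BRR} and
\cite{Ph}.

\begin{prop}\label{prop:converse}
A unital purely infinite \Cs{} $D$ is $K_1$-injective and satisfies
$\cel(D)\leq8\pi$.
\end{prop}

\begin{proof}
Let $u\in D$ be a unitary with $[u]=0$, and let $s_1,s_2$ be
isometries with orthogonal ranges. Apply \eqref{eq:OA} with $a=b=1$
and $c=s_1^*us_1$. After taking polar parts we may assume that $s$ and
$t$ are isometries. Put $v=s_1s$ and $w=us_1t$, so that $\|v^*w\|$ is
as small as we wish. There are then an isometry $w'$ with $v^*w'=0$
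and a unitary $u_0$ with $\|u_0-1\|<1$ and $u_0w'=w$.

If $x,y$ are isometries with orthogonal ranges, then
\[
\sigma(x,y)=xy^*+yx^*+1-xx^*-yy^*
\]
is a self-adjoint unitary with $\sigma(x,y)x=y$. So the unitary
\[
u_1=\sigma(w,us_2)\,u_0\,\sigma(v,w')\,\sigma(s_2,v)
\]
satisfies $u_1s_2=us_2$. Put $e=1-s_2s_2^*$. Then $u_1^*u=y+(1-e)$ for
a unitary $y\in eDe$. Since $e$ is full, $[y]=0$ in $K_1(eDe)$.

The projection $1-e$ dominates infinitely many orthogonal copies of
$e$. By adding finitely many of them to $e$, we get a projection $f$
such that $y_0=y+(f-e)$ belongs to $U_0(fDf)$, while $1-f$ dominates
infinitely many orthogonal copies of $f$. Choose unitaries
$y_1,\dots,y_k=f$ in $fDf$ with $\|y_j-y_{j-1}\|<1$. In a corner
$M_{2k+1}(fDf)$ of $D$ we have $\diag(y_0,f,\dots,f)=XY$, where
\[
X=\diag(y_0,y_1^*,y_1,\dots,y_k^*,y_k),\qquad
Y=\diag(f,y_1,y_1^*,\dots,y_k,y_k^*).
\]
The distance from $X$ to
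$X'=\diag(y_0,y_0^*,\dots,y_{k-1},y_{k-1}^*,f)$ is less than $1$. Both
$X'$ and $Y$ are products of two self-adjoint unitaries, because this
is true of $\diag(x,x^*)$ for every unitary $x$.

Altogether, $u$ is a product of seven self-adjoint unitaries and two
unitaries at distance less than $1$ from the unit. So $u\in U_0(D)$,
and its exponential length is at most $7\pi+2\pi/3$.
\end{proof}

\begin{theor}\label{thm:main}
The following conditions are equivalent for a weakly purely infinite
\Cs{} $A$:
\begin{enumerate}
\item $A$ is purely infinite.
\item Every unital properly infinite subquotient of $A$ is
$K_1$-injective.
\item Every unital properly infinite subquotient of $A$ has finite
exponential length.
\end{enumerate}
\end{theor}

\begin{proof}
Pure infiniteness passes to subquotients, so (i) implies (ii) and
(iii) by Proposition~\ref{prop:converse}. Conversely, a non-zero
quotient of a unital properly infinite subquotient is again such a
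subquotient. By Propositions~\ref{prop:K1} and~\ref{prop:cel}, each of
(ii) and (iii) therefore implies the hypothesis of
Proposition~\ref{prop:criterion}\,(i).
\end{proof}

\begin{corol}\label{cor:problems}
Weak, ordinary and strong pure infiniteness agree for all \Cs s if and
only if every unital \Cs{} that is both properly infinite and weakly
purely infinite is $K_1$-injective.
\end{corol}

\begin{proof}
Combine Theorem~\ref{thm:main} with the theorem from \cite{OA} quoted
above, and recall that weak pure infiniteness passes to subquotients.
\end{proof}

For full elements, no assumption on hereditary subalgebras is needed.

\begin{corol}\label{cor:full}
Let $A$ be a unital weakly purely infinite \Cs. Then every full
positive element of $A$ is properly infinite, provided that one of the
following conditions holds:
\begin{enumerate}
\item $A$ has finite exponential length;
\item $A$ is properly infinite and its non-zero quotients are
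$K_1$-injective.
\end{enumerate}
\end{corol}

\begin{proof}
Use Proposition~\ref{prop:criterion}\,(ii) together with
Proposition~\ref{prop:cel} or~\ref{prop:K1}.
\end{proof}

\section{Comparison with two summands}

Our third source of full tuples is Cuntz comparison. It depends on the
fact that a self-adjoint $2\times2$ operator matrix with scalar
diagonal entries has an almost symmetric spectrum. We fix
\[
S=\{0,1,3,9,27,81\},\qquad\delta=1/10 .
\]

\begin{lem}\label{lem:sym}
Let $T$ be a self-adjoint operator on a direct sum $H_1\oplus H_2$ of
non-zero Hilbert spaces, with
$S\setminus\{0\}\subseteq\spec(T)\subseteq S$. Then the two diagonal
entries of $T$ cannot both be within $2\delta$ of real scalars.
\end{lem}

\begin{proof}
Otherwise $\|T-T_0\|\leq2\delta$ for an operator of the form
\[
T_0=\begin{pmatrix}\lambda_1&x\\x^*&\lambda_2\end{pmatrix},
\qquad\lambda_1,\lambda_2\in\mathbb{R}.
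\]
Taking a Schur complement, we see that a real number
$t\neq\lambda_1,\lambda_2$ belongs to $\spec(T_0)$ if and only if
$(t-\lambda_1)(t-\lambda_2)\in\spec(xx^*)$. This condition is
invariant under $t\mapsto\lambda_1+\lambda_2-t$.

The spectra of $T$ and $T_0$ are within Hausdorff distance $2\delta$.
At least three points $r\in S\setminus\{0\}$ have distance more than
$2\delta$ from both $\lambda_1$ and $\lambda_2$. For each of them
there is therefore $r'\in S$ with
\[
|r+r'-\lambda_1-\lambda_2|\leq4\delta<1/2 .
\]
So the integer $r+r'$ is the same for three different values of $r$.
But by uniqueness of ternary expansions, an integer is a sum of two
elements of $S$ in at most one way, up to order.
\end{proof}

\begin{prop}\label{prop:two}
Let $D$ be a unital pi-$n$ algebra in which $b_1\oplus b_2$ is
properly infinite for all full elements $b_1,b_2\in D_+$. Then $D$ has
dense full tuples.
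\end{prop}

\begin{proof}
Put $R=81$, $J=(2R+1)/\delta$, and $t_j=-R-1+j\delta$ for
$0\leq j\leq J$. For $j<J$, fix a continuous function
$\varphi_j\colon\mathbb{R}\to[0,1]$ that is $0$ on $(-\infty,t_j]$ and
$1$ on $[t_{j+1},\infty)$. We verify the hypothesis of
Lemma~\ref{lem:bounded} with $L=2+2Jn$. Write the given self-adjoint
elements, all of norm at most $R$, as
\[
a_1,\quad a_2,\quad a_{ijl}\qquad
(i=1,2,\quad 0\leq j<J,\quad 1\leq l\leq n).
\]

By Lemma~\ref{lem:top} there are self-adjoint elements $g_1,g_2$ with
spectrum in $[t_0,t_J]$ such that $b_i=(a_i-g_i)_+$ is full,
$a_i-g_i\leq2\delta$, and
\begin{equation}\label{eq:comm}
\big\|[\varphi_j(g_i),a_{ijl}]\big\|<n^{-1/2}
\qquad\text{for all }i,j,l.
\end{equation}
The element $b_1\oplus b_2$ is full and properly infinite. So
$\Her(b_1\oplus b_2)\subseteq M_2(D)$ contains pairwise orthogonal
projections $e_0,\dots,e_4$, each equivalent to $1_D$. Put
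$c=\sum_{k=0}^43^ke_k$, and let $c_1,c_2\in D$ be the diagonal entries
of $c$. They are self-adjoint and have norm at most $R$.

Let $D'$ be the quotient of $D$ by the ideal generated by $a_1-c_1$
and $a_2-c_2$. If $D'=0$, we may take all the remaining elements
$c_{ijl}$ to be zero. So assume that $D'\neq0$. We claim that
\begin{equation}\label{eq:spread}
\max\big(\omega(g_1,P),\,\omega(g_2,P)\big)>2\delta
\qquad\text{for all }P\in\Prim(D').
\end{equation}

Suppose not. Then there are an irreducible representation $\pi$ of $D$
that factors through $D'$ and real numbers $\gamma_1,\gamma_2$ with
$\gamma_i\leq\pi(g_i)\leq\gamma_i+2\del$ for $i=1,2$. Let $H_i$ be the
closure of the range of $\pi(b_i)$. The compression of $\pi(a_i-g_i)$
to $H_i$ lies between $0$ and $2\delta$. Hence the compression of
$\pi(c_i)=\pi(a_i)$ to $H_i$ is within $2\delta$ of the scalar
$\gamma_i+2\delta$. On the other hand, the image of $c$ under $\pi$ is
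supported on $H_1\oplus H_2$, and none of the $e_k$ is mapped to zero.
This contradicts Lemma~\ref{lem:sym}, and proves \eqref{eq:spread}.

We now work in $D'$, and put $y_{ij}=(t_j-g_i)_+$ and
$y'_{ij}=(g_i-t_{j+1})_+$. By \eqref{eq:spread}, for each
$P\in\Prim(D')$ there is a pair $(i,j)$ such that neither $y_{ij}$ nor
$y'_{ij}$ belongs to $P$. Using \eqref{eq:prime}, compactness and
rescaling, we find positive elements
$d_{ij}\in\Her(y_{ij})\cap I(y'_{ij})$ with
\[
\max_{i,j}\|d_{ij}+P\|\geq2\qquad\text{for all }P\in\Prim(D').
\]
Since $D'$ is pi-$n$, we have $d_{ij}\precsim y'_{ij}\otimes1_n$.
Implement this subequivalence on $(d_{ij}-1)_+$ by a column, and
multiply the column on the right by a function of $d_{ij}$. This gives
elements $w_{ij1},\dots,w_{ijn}$ of $\overline{y'_{ij}D'y_{ij}}$ with
\[
\sum_{l=1}^nw_{ijl}^*w_{ijl}=\min\big((d_{ij}-1)_+,1\big).
\]
Each $w=w_{ijl}$ is a contraction with $\varphi_j(g_i)w=w$ and
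$w\varphi_j(g_i)=0$. Thus $w^2=0$, the element $w+w^*$ is a
contraction, and
\[
[\varphi_j(g_i),w+w^*]=w-w^* .
\]
Lift $w_{ijl}+w_{ijl}^*$ to a self-adjoint contraction $c_{ijl}\in D$.

Suppose that an irreducible representation $\pi$ of $D$ satisfies
$\pi(a_i)=\pi(c_i)$ and $\pi(a_{ijl})=\pi(c_{ijl})$ for all indices.
Then $\pi$ factors through $D'$, and so
$\|\pi(w_{ijl})\|\geq n^{-1/2}$ for some $i,j,l$. It follows that
\[
\big\|\pi\big([\varphi_j(g_i),a_{ijl}]\big)\big\|
=\|\pi(w_{ijl}-w_{ijl}^*)\|=\|\pi(w_{ijl})\|\geq n^{-1/2},
\]
contrary to \eqref{eq:comm}. The difference of the two tuples is
therefore full.
\end{proof}

\begin{theor}\label{thm:two}
A \Cs{} $A$ is purely infinite if and only if
$c\precsim b_1\oplus b_2$ whenever $b_1,b_2\in A_+$ and $c$ is a
positive matrix over $I(b_1)\cap I(b_2)$.
\end{theor}

\begin{proof}
If $A$ is purely infinite, then already $c\precsim b_1$.

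Assume conversely that the condition holds. Taking $b_1=b_2=b$ and
$c=b\otimes1_4$, we see that $A$ is pi-$2$. The condition passes to
hereditary subalgebras. It also passes to quotients, because positive
elements lift and quotient maps preserve intersections of two ideals.
Hence every unital subquotient of $A$ satisfies the hypotheses of
Proposition~\ref{prop:two}. Proposition~\ref{prop:criterion}\,(i) now
shows that $A$ is purely infinite.
\end{proof}

Following Ortega, Perera and R{\o}rdam, \cite{OPR}, an ordered
semigroup has \emph{$1$-comparison} if $x\leq y_1+y_2$ whenever there
are natural numbers $k_1,k_2$ with $(k_i+1)x\leq k_iy_i$ for $i=1,2$.

\begin{corol}\label{cor:one}
A weakly purely infinite \Cs{} whose Cuntz semigroup has
$1$-comparison is strongly purely infinite.
\end{corol}

\begin{proof}
Suppose that the algebra is pi-$n$, and let $b_1$, $b_2$ and $c$ be as
in Theorem~\ref{thm:two}. Then
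$c\otimes1_{n+1}\precsim b_i\otimes1_n$ for $i=1,2$, so
$c\precsim b_1\oplus b_2$. Thus the algebra is purely infinite, and
hence strongly purely infinite by \cite{OA}.
\end{proof}

\begin{rema}\label{rem:limit}
The proof of Theorem~\ref{thm:two} does not extend to three summands.
Every self-adjoint $3\times3$ matrix is unitarily equivalent to one
with constant diagonal, so Lemma~\ref{lem:sym} has no counterpart
based on symmetry of the spectrum. The proof also needs $b_1$ and
$b_2$ to be chosen independently, and it does not show that every
pi-$2$ algebra is purely infinite.

Finally, weak pure infiniteness cannot be replaced in
Proposition~\ref{prop:criterion} by the assumption that each positive
element has some properly infinite multiple. The simple unital algebra
in \cite{Ro2}, which contains both an infinite and a non-zero finite
projection, satisfies that assumption. Its unital subquotients are
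simple, and so they have dense full tuples.
\end{rema}

\end{document}
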